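\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\Cc}{\mathcal C}\newcommand{\Dd}{\mathcal D}
\newcommand{\Ll}{\mathcal L}\newcommand{\Lll}{\mathscr L}
\newcommand{\Mm}{\mathcal M}\newcommand{\Nn}{\mathcal N}
\newcommand{\Oo}{\mathcal O}\newcommand{\Pp}{\mathcal P}
\newcommand{\Qq}{\mathcal Q}\newcommand{\Rr}{\mathcal R}
\newcommand{\Ww}{\mathcal W}\newcommand{\Yy}{\mathcal Y}
\newcommand{\HH}{\mathrm H}\newcommand{\M}{\mathrm M}
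\newcommand{\Hr}{\mathrm H_{\bar r}}
\newcommand{\oP}{\overline{\mathcal P}}\newcommand{\tP}{\widetilde{\mathcal P}}
\newcommand{\gr}{\mathrm{gr}}\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sst}{\mathrm{sst}}\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\sym}{\mathfrak S}
\newcommand{\CCar}{\mathbf{Car}}\newcommand{\Uni}{\mathrm{Uni}}
\newcommand{\tU}{\widetilde{\mathrm{Uni}}}
\newcommand{\BBB}{\mathrm{(BBB)}}\newcommand{\BAA}{\mathrm{(BAA)}}
\DeclareMathOperator{\Jac}{Jac}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hilb}{Hilb}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Bun}{Bun}

\title{Mirrors of Cartan and Levi branes over the whole Hitchin base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franco and Pe\'on-Nieto determined the support of the Fourier--Mukai transform of their Cartan $\BBB$-brane inside the Jacobian of a nodal spectral curve. We compute the transform itself, over the whole Hitchin base and at every generically regular Higgs bundle. It is a Cohen--Macaulay sheaf with Lagrangian support. The closure of the unipotent locus proposed as mirror has one component for each partition of the rank. All of them occur in the transform when the genus is even, and only one when it is odd. The unipotent locus is in general not closed, so the conjectured duality fails as originally stated. We also treat all Levi subgroups, and show that the Poincar\'e sheaf has no flat Cohen--Macaulay extension to the full stack of Higgs bundles.
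\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Brief description}

Let $X$ be a smooth connected complex projective curve of genus $g\geq 2$, and $\Ll$ a line bundle of degree zero on it. Franco and Pe\'on-Nieto \cite{FP} attach to $\Ll$ two objects in the moduli space $\M_n$ of Higgs bundles of rank $n$ and degree zero. The first is a $\BBB$-brane $\CCar(\Ll)$, supported on direct sums of Higgs line bundles. The second is the locus $\Uni(\Ll)$ of Higgs bundles having an invariant full flag with prescribed graded bundle. They conjecture that the mirror of $\CCar(\Ll)$ is supported on $\Uni(\Ll)$. Their main theorem \cite[Corollary 6.4]{FP} verifies this equality of supports fibre by fibre, for nodal spectral curves and invertible spectral data.

We remove both restrictions and identify the transform as a sheaf. The answer corrects the conjecture, and the method applies to every parabolic subgroup.

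\subsection{Mathematical background and motivation}

Kapustin and Witten \cite{KW} predict that mirror symmetry exchanges $\BBB$-branes and $\BAA$-branes. Over smooth spectral curves the exchange is realized by Mukai's transform \cite{Muk,DP}. Arinkin \cite{Ar1,Ar2} extended this transform to integral planar curves, and Melo, Rapagnetta and Viviani \cite{MRV} to fine compactified Jacobians of reduced ones. Li \cite{Li} observed that Arinkin's kernel makes sense over non-reduced curves when one of its two arguments is generically regular. Fang \cite{Fa} used it in this generality to transform upward flows.

The closest result to ours is due to Franco, Hanson, Horn and Oliveira \cite{FHHO}. For an integral nodal curve, they express the transform of a complex coming from a partial normalization through a finite cover of the compactified Jacobian and a square root of its canonical bundle. Toda \cite{T1,T2} proved the Dolbeault Langlands correspondence over reduced spectral curves with type $A$ singularities, computing there the transform of the structure sheaf. Compatibility of the transform with Eisenstein series over the whole base is expected \cite{Han,T1}. These works do not determine the mirror of the Cartan brane, whose spectral curves are all reducible and may be non-reduced.

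\subsection{Our work}

Let $\Mm$ be the stack of Higgs bundles of rank $n$ and degree zero, and $\HH_n$ its Hitchin base. Let $\Mm^\gr$ be the open substack where the Higgs field is regular at the generic point of $X$. It contains all Higgs bundles with reduced spectral curve and meets every Hitchin fibre. The Fourier--Mukai transform $\Phi$ takes values in complexes on $\Mm^\gr$.

\begin{mainthm}\label{A}
Let $n\geq2$.
\begin{enumerate}
\item The irreducible components of the closure of $\Uni(\Ll)\cap\Mm^\gr$ in $\Mm^\gr$ are Lagrangians $\Lambda_\lambda$ indexed by the partitions $\lambda$ of $n$. A general point of $\Lambda_\lambda$ is stable, and the components of its spectral curve have multiplicities $\lambda_1,\lambda_2,\dots$.
\item The complex $\Phi(\CCar(\Ll))$ is a Cohen--Macaulay sheaf placed in degree $ng$. The cycle of this sheaf is
\[
\sum_{\lambda\vdash n}[\Lambda_\lambda]\quad\text{if $g$ is even},\qquad\qquad [\Lambda_{(1,\dots,1)}]\quad\text{if $g$ is odd}.
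\]
\item If $(n,g)\neq(2,2)$, its support contains stable Higgs bundles with nodal spectral curve which are not in $\Uni(\Ll)$.
\end{enumerate}
\end{mainthm}

If the brane is twisted by an irreducible representation of the Weyl group, the multiplicities in (2) become Kostka numbers (Theorem \ref{kostka}).

Now let $\bar r=(r_1,\dots,r_s)$ be positive integers with sum $n$. Put $\Hr=\prod\HH_{r_i}$ and $d=\dim\Hr$. Let $T\subset\Hr$ parametrize tuples $(C_1,\dots,C_s)$ of smooth spectral curves, which may meet in any way or coincide. The Levi brane is a flat line bundle $\Lll$ on the locus of direct sums of type $\bar r$. Its transform is the direct image of a complex $\Psi(\Lll)$ on $\Ww=\Hr\times_{\HH_n}\Mm^\gr$. Inside the normalization $\nu:\Nn\to\Ww|_T$ we construct a closed substack $\tU$, whose image is the closure of the unipotent locus of type $\bar r$, and an explicit line bundle $\Theta$.

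\begin{mainthm}\label{B}
For every $\bar r$ the following hold.
\begin{enumerate}
\item Over the whole of $\Hr$, the complex $\Psi(\Lll)$ is a Cohen--Macaulay sheaf placed in degree $d$. The image of its support in $\Mm^\gr$ is a conic Lagrangian.
\item The stack $\tU$ is reduced and Gorenstein, $\Theta|_{\tU}$ is a square root of its canonical bundle, and
\[
\Psi(\Lll)|_T\cong\nu_*\big(\Theta|_{\tU}\big)[-d].
\]
\end{enumerate}
\end{mainthm}

For the Cartan subgroup $T=\Hr$, so (2) covers every spectral curve, the nilpotent one included. For the other Levi subgroups we do not identify the sheaf in (1) over $\Hr\setminus T$. The main step towards (2) is Theorem \ref{kernel}: at a direct sum, the Poincar\'e sheaf is the direct image of a line bundle on $\Nn$.

It is natural to ask whether $\Mm^\gr$ can be replaced by $\Mm$. Theorem \ref{A}(3) shows that no extension of the kernel could give the conjectured support. Moreover, no extension with the properties of Arinkin's kernel exists.

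\begin{mainthm}\label{C}
Let $n\geq2$. The Poincar\'e sheaf has no coherent extension to $\Mm^\sst\times_{\HH_n}\Mm$ which is flat over $\Mm^\sst$ with maximal Cohen--Macaulay fibres. If $n=2$, the same holds when the second factor is any open substack strictly containing $\Mm^\gr$.
\end{mainthm}

\subsection{Structure of the paper}

Section \ref{prelim} recalls the Poincar\'e sheaf, and Section \ref{reducible} computes it over reducible spectral curves. The two kinds of branes are studied in Sections \ref{bbb} and \ref{baa}. Section \ref{duality} relates them and proves Theorems \ref{A} and \ref{B}(2), except for the Lagrangian property. That property is part of Theorem \ref{B}(1), proved in Section \ref{whole}. Section \ref{beyond} proves Theorem \ref{C}.

\section{Preliminaries}\label{prelim}

\subsection{Higgs bundles and spectral data}

Let $K$ be the canonical bundle of $X$ and $\pi:S\to X$ its total space. We omit $\pi^*$ when pulling back line bundles. Put $\gamma=n^2(g-1)$. The base $\HH_n=\bigoplus_{i=1}^nH^0(K^i)$ has dimension $\gamma+1$ and carries the universal spectral curve $\Cc$. A spectral curve $C\subset S$ is connected of arithmetic genus $\gamma+1$, with $\pi_*\Oo_C=\bigoplus_{i=0}^{n-1}K^{-i}$ and $\omega_C=K^n|_C$.

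All stacks are classical. The Hitchin map $\Mm\to\HH_n$ is a flat local complete intersection morphism with fibres of pure dimension $\gamma$; see \cite{La,BD} and \cite[Section 2.1]{T1}. The semistable locus $\Mm^\sst$ has good moduli space $\M_n$ in the sense of \cite{Al}, and $\M_n$ is projective over $\HH_n$ with fibres of dimension $\gamma+1$.

Fix $x_0\in X$, and put $\kappa=\Oo_X((n-1)(g-1)x_0)$ and $\hat\Ll=\Ll\otimes\kappa$. We normalize the spectral datum $G$ of $(E,\varphi)$ by
\[
E=\pi_*G\otimes\kappa,
\]
so that $\deg E=0$ means $\chi(G)=\chi(\Oo_C)$. The open substacks $\Mm^\reg\subset\Mm^\gr$ consist of those $G$ which are invertible, respectively invertible at the generic points of $C$. The first is smooth over $\HH_n$.

If $B\to\Bun_n$ is a smooth chart of the stack of vector bundles, then $B\times_{\Bun_n}\Mm$ is closed in $T^*B$. A closed substack of $\Mm^\gr$ on whose preimages the Liouville form vanishes is isotropic, so its dimension is at most $\dim\Bun_n=\gamma$. We call it a \emph{conic Lagrangian} if it has pure dimension $\gamma$.

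An open set is \emph{big} if its complement has codimension at least two. We abbreviate maximal Cohen--Macaulay to MCM. An MCM sheaf, or more generally a torsion-free $S_2$ sheaf, is the direct image of its restriction to any big open set.

\subsection{Hilbert schemes of spectral curves}

Let $A$ be an ample line bundle on $X$ and $N=n\deg A$. A subscheme $Z\subset C$ of length $N$ gives the point $G=I_Z\otimes A$ of $\Mm^\gr$. Let $U_A\subset\Hilb^N(\Cc/\HH_n)$ be the open set where $H^1(\mathcal Hom_C(G,A))=0$.

\begin{lemma}
The maps $U_A\to\Mm^\gr$ are smooth, and every point is in the image of $U_A$ for $\deg A$ large.
\end{lemma}

\begin{proof}
The Hilbert scheme is the stack of pairs consisting of $G$ and a fibrewise injective map $G\to A|_C$. Duality for $C\to X$ gives
\begin{equation}\label{dual}
\pi_*\mathcal Hom_C(G,A)=(\pi_*G)^\vee\otimes A\otimes K^{1-n}.
\end{equation}
So $U_A$ is open in a vector bundle over the locus where this sheaf has no $H^1$. For a given $G\in\Mm^\gr$ and $\deg A$ large, $\mathcal Hom_C(G,A)$ has no $H^1$ and is globally generated. A general section is then an isomorphism at the generic points of $C$, hence injective.
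\end{proof}

We call the $U_A$ \emph{charts}. The first part of the next lemma is a weak form of Luan's description \cite{Lu} of the components of $\Hilb^N(C)$.

\begin{lemma}\label{hilb}
Let $C$ be a spectral curve.
\begin{enumerate}
\item $\Hilb^N(C)$ has pure dimension $N$. Let $Z$ be a general point of a component, with cycle $\sum k_ap_a$, the $p_a$ being distinct, and let $m_a$ be the multiplicity of $C$ at $p_a$. Then the $p_a$ move independently along $C$, one has $k_a\leq m_a$, and $Z$ is a Cartier divisor at $p_a$ if $k_a=m_a$.
\item If $C$ is reduced with only double points, the subschemes which are neither reduced nor Cartier form a set of dimension at most $N-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Brian\c con's theorem \cite{Br}, the subschemes of $S$ of length $k$ supported at a point $p$ form an irreducible variety of dimension $k-1$. Let $C$ have multiplicity $m$ at $p$, and take a smooth curve germ meeting $C$ at $p$ with multiplicity $m$. Its subscheme of length $k$ lies in $C$ only if $k\leq m$, and it is Cartier on $C$ if $k=m$. Being Cartier is an open condition.

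A point $p_a$ thus contributes at most one parameter for its position and at most $k_a-1$ for the scheme structure. On the other hand, $\Hilb^N(C)$ is cut out by $N$ equations in the smooth $2N$-dimensional variety $\Hilb^N(S)$. So all these bounds are attained on each component, which gives (1).

For (2), choose a point $p_a$ where $Z$ is not Cartier. It is singular on $C$, so it does not move. If $k_a\geq2$ it contributes at most $k_a-2$ parameters. If $k_a=1$ it contributes none, and another point has $k_{a'}\geq2$. That point is either singular or has $k_{a'}>m_{a'}$, so it contributes at most $k_{a'}-1$.
\end{proof}

In particular $\Mm^\reg$ is dense in every Hitchin fibre over a reduced curve. It contains the fibres over smooth curves. The curves containing twice a spectral curve of degree $r$ have codimension at least $3r^2(g-1)-1\geq2$ in $\HH_n$. Hence $\Mm^\reg$ is big in $\Mm$.

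\subsection{The Poincar\'e sheaf}

We write $\Dd$ for the determinant of cohomology, and denote sheaves on moduli stacks by their values at a point. On $\Mm\times_{\HH_n}\Mm^\reg$, with the sign convention of \cite[Section 6]{FP}, set
\[
\Pp(F,G)=\Dd(F\otimes G)^{-1}\otimes\Dd(F)\otimes\Dd(G)\otimes\Dd(\Oo_C)^{-1}.
\]
For invertible $F$ this is the inverse of the Deligne pairing $\langle F,G\rangle$. The \emph{Poincar\'e sheaf} $\oP$ is the direct image of $\Pp$ on $\Mm\times_{\HH_n}\Mm^\gr$.

Let $\mathrm I_N=(\Hilb^N(S)\times_{\Sym^NS}S^N)_{\mathrm{red}}$, with projections $\psi$ to $\Hilb^N(S)$ and $x_1,\dots,x_N$ to $S$. By Haiman's theorem, $\mathrm I_N$ is Cohen--Macaulay, $\psi$ is finite and flat, and $(\psi_*\Oo)^{\sgn}=\bigwedge^NH^0(\Oo_Z)$; see \cite{Hai} and \cite[Section 3]{Ar2}. On $\Mm\times\Hilb^N(S)$, antisymmetrization gives a map
\[
\epsilon:\ \bigwedge\nolimits^NH^0(F\otimes A|_Z)\longrightarrow\Qq:=\Big(\psi_*\bigotimes_{a=1}^Nx_a^*(F\otimes A)\Big)^{\sgn}.
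\]
On $\Mm\times_{\HH_n}U_A$ put $\Rr=\Pp(F,A)\otimes\Dd(A|_Z)^{-1}$. Where $Z$ is Cartier, additivity of $\Dd$ gives $\Pp=\Dd(F\otimes A|_Z)\otimes\Rr$. The following is Arinkin's construction \cite{Ar2}, in the generality of \cite{Li,Fa}. We include the proof because we need the precise isomorphism.

\begin{proposition}\label{arinkin}
The sheaf $\oP$ is coherent and flat over the first factor, with MCM fibres. On $\Mm\times_{\HH_n}U_A$ the map $\epsilon$ is an isomorphism wherever $F$ is invertible or $Z$ is Cartier, and it induces $\oP\cong\Qq\otimes\Rr$.
\end{proposition}

\begin{proof}
The universal $F$ has a resolution of length one by vector bundles on $\Mm\times S$, exact on each fibre. Tensoring its pull-backs under the $x_a$ gives a complex of length $N$. On each fibre $\mathrm I_N$ this complex is exact off the preimage of $C^N$, which has codimension at least $N$ by Brian\c con's theorem. By the acyclicity lemma it resolves a Cohen--Macaulay sheaf of codimension $N$. Therefore $\Qq$ is flat over $\Mm$, with Cohen--Macaulay fibres of dimension $N$.

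Suppose $F$ is invertible. Trivializing it near $Z$, we see that $\epsilon$ is surjective and that its source is a line bundle on the closed subscheme $\{Z\subset C\}$. So $\Qq$ is a module on that subscheme over $\Mm^\reg$, and then everywhere by flatness. On the reduced stack $\Mm^\reg\times_{\HH_n}U_A$, the surjection $\epsilon$ is injective where $Z$ consists of distinct smooth points, hence everywhere. On the Cartier locus, $\epsilon$ is a map of MCM sheaves which is bijective on a big open set, so it is bijective. Finally, the Cartier locus is big, and direct image commutes with smooth base change.
\end{proof}

Let $\check\Ll$ be the flat line bundle on $\Jac(X)$ restricting to $\Ll$ on $X$, and $\Lll=\det^*\check\Ll$ its pull-back to $\Mm$. By \eqref{dual}, $F\mapsto F^\vee=\mathcal Hom_C(F,\Oo_C)$ is an automorphism of $\Mm$.

\begin{corollary}
With $M$ varying in $\Mm^\reg$, there are isomorphisms
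\begin{align}
\oP(F\otimes M,G)&\cong\oP(F,G)\otimes\oP(M,G),\label{P1}\\
\oP(F,G\otimes\Ll^{-1})&\cong\oP(F,G)\otimes\Lll_F,\label{P2}\\
\oP(F^\vee,G)&\cong\oP(F,G)^\vee.\label{P3}
\end{align}
\end{corollary}

\begin{proof}
All these sheaves are MCM, as $\oP(M,G)$ is a line bundle. On the big open set where $F$ and $G$ are invertible, use the bimultiplicativity of the Deligne pairing and the formula $\langle F,\Ll\rangle_C=\langle\mathrm{Nm}\,F,\Ll\rangle_X$.
\end{proof}

\section{Reducible spectral curves}\label{reducible}

\subsection{The normalization of the parabolic locus}

Fix $\bar r$. The map $\Hr\to\HH_n$ sending $b=(C_1,\dots,C_s)$ to $C=\sum C_i$ is finite. The stack $\Ww=\Hr\times_{\HH_n}\Mm^\gr$ is Gorenstein of pure dimension $d+\gamma$.

In $T$, the non-reduced curves $C$ form a set of codimension at least $g\geq2$. The general $C$ has only double points, as one sees by translating the $C_i$ by general one-forms. So the regular locus, where $G$ is invertible, is smooth and dense in $\Ww|_T$, and $\Ww|_T$ is reduced. Let
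\[
\nu:\Nn\longrightarrow\Ww|_T
\]
be its normalization. The normalizations of the $T\times_{\HH_n}U_A$ are smooth charts of $\Nn$. Let $\Cc_i\to T$ be the universal curves, and define $G_i$ to be the reflexive hull of the pull-back of the universal sheaf $G$ to $\Cc_i\times_T\Nn$.

\begin{lemma}\label{divisors}
Each $G_i$ is a line bundle. On a normalized chart, $G_i=A(-Z_i)$ for relative effective divisors $Z_i\subset C_i$ such that $\sum[Z_i]=[Z]$ as cycles on $S$.
\end{lemma}

\begin{proof}
Addition of cycles defines a finite morphism
\[
\bigsqcup_{N_1+\dots+N_s=N}\Sym^{N_1}(\Cc_1/T)\times_T\dots\times_T\Sym^{N_s}(\Cc_s/T)\longrightarrow T\times\Sym^NS.
\]
On the dense Cartier locus, $Z_i=Z\cap C_i$ lifts the Hilbert--Chow map through this morphism. The lift extends to the normalized chart, because that chart is normal. The natural map $G|_{C_i}\to A|_{C_i}$ is an isomorphism onto $A(-Z_i)$ over the Cartier locus, and also away from $Z$. The union of these two open sets is big in the family of curves $C_i$.
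\end{proof}

Thus restriction to the $C_i$ extends to a morphism from $\Nn$ to the Picard stacks of the $\Cc_i$. In this respect $\Nn$ resembles Drinfeld's compactification in the theory of Eisenstein series \cite{BG}, which motivated what follows.

\subsection{The Poincar\'e sheaf at direct sums}

Let $\Yy$ be the product of the stacks of semistable Higgs bundles of degree zero and ranks $r_1,\dots,r_s$, and let $\iota:\Yy\to\Mm$ be the direct sum. We write $\iota^*\oP$ for the pull-back of $\oP$ to $\Yy\times_{\Hr}\Ww$. It is MCM by Proposition \ref{arinkin}. The stack $\Yy|_T$ is smooth over $T$, and its points are the sheaves $F=\bigoplus F_i$ with $F_i$ a line bundle of a fixed degree on $C_i$. On $\Yy|_T\times_T\Nn$ define
\[
\tP=\Dd(G)\otimes\Dd(\Oo_C)^{-1}\otimes\bigotimes_{i=1}^s\big(\Dd(F_i\otimes G_i)^{-1}\otimes\Dd(F_i)\big).
\]
It coincides with $\iota^*\Pp$ where $G$ is invertible.

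\begin{theorem}\label{kernel}
Over $T$, this identification extends to an isomorphism $\iota^*\oP\cong(1\times\nu)_*\tP$.
\end{theorem}

\begin{proof}
An extension is unique, so we may work on a chart. Lemma \ref{divisors} and the additivity of $\Dd$ give $\tP=\Rr\otimes\bigotimes_i\Dd(F_i\otimes A|_{Z_i})$. By Proposition \ref{arinkin}, we must extend the isomorphism
\begin{equation}\label{toextend}
(1\times\nu)_*\bigotimes_i\Dd(F_i\otimes A|_{Z_i})\cong\iota^*\Qq
\end{equation}
which $\epsilon$ defines on the Cartier locus.

Consider the locus where $Z$ is reduced. Ordering its points identifies the chart \'etale locally with $\Cc\times_T\dots\times_T\Cc$. The disjoint union of the products $\Cc_{i_1}\times_T\dots\times_T\Cc_{i_N}$ is smooth, and finite and birational over this scheme, so it is the normalization. Both sides of \eqref{toextend} become
\[
\bigoplus_{i_1,\dots,i_N}(F_{i_1}\otimes A)\boxtimes\dots\boxtimes(F_{i_N}\otimes A).
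\]
Where all the points are smooth on $C$, the map $\epsilon$ is this identification up to locally constant scalars. So \eqref{toextend} extends over the locus where $Z$ is reduced.

The union of the reduced and Cartier loci is big. Indeed, by Lemma \ref{hilb} its complement has codimension at least two in the general fibre over $T$, and at least one in each fibre with $C$ reduced. The remaining fibres lie over a set of codimension at least two. Both sides of \eqref{toextend} are torsion-free and $S_2$, so the isomorphism extends everywhere.
\end{proof}

Choose a square root of $K$, and put $\eta_i=K^{(r_i-n)/2}|_{C_i}$. Then $F_i=\xi_i\otimes\eta_i$ with $\deg\xi_i=0$. Define on $\Nn$ the line bundle
\[
\Theta=\Dd(G)\otimes\bigotimes_i\Dd(\eta_i\otimes G_i)^{-1}.
\]
As $T$ is open in an affine space, line bundles on $T$ are trivial. Bimultiplicativity therefore gives
\begin{equation}\label{split}
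\tP\cong\Theta\otimes\bigotimes_i\langle\xi_i,G_i\rangle^{-1}.
\end{equation}

\begin{corollary}\label{gorenstein}
The stack $\Nn$ is Gorenstein and $\omega_\Nn\cong\Theta^2$.
\end{corollary}

\begin{proof}
Restricting Theorem \ref{kernel} to the section $F=\bigoplus\eta_i$ of $\Yy|_T$ shows that $\nu_*\Theta$ is MCM. So $\Nn$ is Cohen--Macaulay. This $F$ is self-dual, because
\[
\mathcal Hom_C(\eta_i,\Oo_C)=\eta_i^{-1}\otimes\omega_{C_i}\otimes\omega_C^{-1}=\eta_i.
\]
For a flat family of MCM sheaves on Gorenstein fibres, taking duals commutes with base change. Hence \eqref{P3} gives $\nu_*\Theta\cong(\nu_*\Theta)^\vee=\nu_*(\Theta^{-1}\otimes\nu^!\Oo)$. This isomorphism is $\nu_*\Oo$-linear, since $\nu$ is birational and the sheaves are torsion-free. Thus $\nu^!\Oo\cong\Theta^2$.

It remains to see that $\omega_\Ww$ is trivial. On $\Mm^\reg$ the relative tangent complex over $\HH_n$ is $R\Gamma(\Oo_C)[1]$, which comes from $\HH_n$. So $\omega_{\Mm/\HH_n}$ is trivial on a big open set, hence trivial, and we conclude by base change.
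\end{proof}

\section{$\BBB$-branes from Levi subgroups}\label{bbb}

The \emph{Levi brane} of type $\bar r$ is the pull-back of $\Lll$ to $\Yy$, again denoted $\Lll$. It lives on the stack version of the hyperholomorphic subvariety $\M_{\bar r}$ of \cite[Section 7]{FP}. Let $p_1,p_2$ be the projections of $\Yy\times_{\Hr}\Ww$, and $\tau:\Ww\to\Mm^\gr$ the finite projection. For a complex $\mathcal E$ on $\Yy$ set
\[
\Psi(\mathcal E)=Rp_{2*}(p_1^*\mathcal E\otimes\iota^*\oP),\qquad\Phi(\mathcal E)=\tau_*\Psi(\mathcal E).
\]
By flatness and the projection formula, $\Phi(\mathcal E)$ is the transform of $R\iota_*\mathcal E$ with kernel $\oP$.

If $\bar r=(1,\dots,1)$, then $\iota$ factors through $[\Yy/\sym_n]$, whose good moduli space is $\Sym^n\M_1$. The line bundle defining $\CCar(\Ll)$ in \cite[Section 4]{FP} is the descent of $\check\Ll^{\boxtimes n}$ to $\Sym^n\M_1$, that is, the pull-back of $\check\Ll$ by the determinant. We therefore regard $\CCar(\Ll)$ as the line bundle $\Lll$ on $[\Yy/\sym_n]$. More generally, let $V_\mu$ be the irreducible representation of $\sym_n$ labelled by a partition $\mu$, and let $\CCar_\mu(\Ll)$ be the flat bundle $\Lll\otimes V_\mu$ on $[\Yy/\sym_n]$. Then $\CCar_{(n)}(\Ll)=\CCar(\Ll)$, and the transforms are
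\begin{equation}\label{invariants}
\Phi(\CCar_\mu(\Ll))=(\Phi(\Lll)\otimes V_\mu)^{\sym_n}.
\end{equation}

By \eqref{P2}, all these transforms are obtained from those for the trivial line bundle by the automorphism $G\mapsto G\otimes\Ll$.

\section{$\BAA$-branes from unipotent radicals}\label{baa}

\subsection{The unipotent locus and its compactification}

Put $n_i=\sum_{k>i}r_k$. Let $\Uni_{\bar r}(\Ll)\subset\Ww|_T$ be the set of pairs $(b,G)$ having a filtration
\[
0=G^0\subset\dots\subset G^s=G,\qquad G^i/G^{i-1}\cong(\Ll\otimes K^{-n_i})|_{C_i}.
\]
For $\bar r=(1,\dots,1)$ this asks for a $\varphi$-invariant flag of $E$ with quotients $\hat\Ll\otimes K^{i-n}$, which is the condition defining $\Uni(\Ll)$ in \cite{FP}. In general it is the construction of \cite[Section 7.2]{FP}, with the twists chosen so that the total degree is zero.

On the open and closed part of $\Nn$ where all $G_i$ have degree zero, the bundles $G_i\otimes\Ll^{-1}$ define a morphism $\rho$ to the abelian scheme $\prod_i\Jac(\Cc_i/T)$, of relative dimension $d$ over $T$. We define $\tU$ as the scheme-theoretic preimage of the zero section.

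These loci also depend on $\Ll$ only through the automorphism $G\mapsto G\otimes\Ll$. \emph{In all remaining proofs we therefore take $\Ll=\Oo_X$.}

\begin{lemma}\label{flags}
One has $\Uni_{\bar r}(\Ll)\subset\nu(\tU)$, with equality on the regular locus.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the stack of $b\in T$ together with a filtered sheaf $G$ whose $i$-th quotient is any line bundle on $C_i$. If $G$ is generically invertible, then $G^i$ must be the subsheaf annihilated by the equation of $C_1+\dots+C_i$, so the filtration is unique. If $G$ is invertible the filtration exists, and
\begin{equation}\label{graded}
G_i\cong(G^i/G^{i-1})\otimes K^{n_i}.
\end{equation}
This proves the equality on the regular locus.

The graded pieces vary in a smooth stack of dimension $2d-s$. Over any base, the stack of extensions between Higgs bundles of ranks $r$ and $r'$ is locally $[\ker(V^1\to V^2)/V^0]$, for a complex $V^\bullet$ of vector bundles with Euler characteristic $-2rr'(g-1)$. So every component of $\mathcal F$ has dimension at least
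\[
2d-s+2(g-1)\sum_{i<j}r_ir_j=d+\gamma.
\]
The open part of $\mathcal F$ lying over $\Mm^\gr$ maps representably and injectively to $\Ww|_T$, which has dimension $d+\gamma$. Hence the regular locus is dense in it.

Write a given point of $\Uni_{\bar r}(\Ll)$ as the limit of regular points of $\mathcal F$ along a discrete valuation ring. This arc lifts to $\Nn$, as $\nu$ is finite. The Picard schemes of the $\Cc_i$ are separated, so \eqref{graded} holds in the limit, which therefore lies in $\tU$.
\end{proof}

Call a partition $\sigma$ of the set $\{1,\dots,s\}$ \emph{admissible} if $r_i$ is constant on each block. Let $T_\sigma\subset T$ be the irreducible stratum where $C_i=C_j$ exactly when $i$ and $j$ lie in the same block.

\begin{theorem}\label{uni}
The stack $\tU$ is reduced, Gorenstein and of pure dimension $\gamma$. It is regularly embedded in $\Nn$ with codimension $d$, and $\omega_{\tU}\cong\Theta^2|_{\tU}$. Its irreducible components are the closures of the regular loci of $\tU|_{T_\sigma}$, one for each admissible $\sigma$. Consequently $\nu(\tU)$ is the closure of $\Uni_{\bar r}(\Ll)$ in $\Ww|_T$.
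\end{theorem}

\begin{proof}
Let $b\in T_\sigma$, and let $\Gamma_j$ be the distinct curves among the $C_i$. The sum $d_\sigma$ of their genera equals $\dim T_\sigma$. The image of $\Pic^0(C)$ in $\prod_i\Jac(C_i)$ is the diagonal $\Delta\cong\prod_j\Jac(\Gamma_j)$, and the kernel is connected \cite[Section 9.2]{BLR}. Over $T_\sigma$ these kernels form a smooth group scheme of relative dimension $\gamma+1-d_\sigma$. Taking the scalar automorphisms into account, the regular locus of $\tU|_{T_\sigma}$ is irreducible of dimension $\gamma$.

\emph{The non-regular locus has smaller dimension.} Let $\Xi$ be the non-regular part of $\rho^{-1}(\Delta)$ in the fibre $\Nn_b$. We claim that $\dim\Xi<\gamma$. Otherwise, in some chart, $\Xi$ would dominate a component of $\Hilb^N(C)$ whose general member is not Cartier. By Lemma \ref{hilb}(1), some point $p_a$ of that member has $0<k_a<m_a$. The point $p_a$ is general on some $\Gamma_j$, so $m_a$ is the number of indices $i$ with $C_i=\Gamma_j$. The multiplicities of $p_a$ in these $m_a$ divisors $Z_i$ add up to $k_a$, so two of them differ, say for $i$ and $i'$. But $Z_i$ and $Z_{i'}$ are linearly equivalent on $\Xi$, by Lemma \ref{divisors}. Moving $p_a$ alone, we find that a non-zero multiple of a general point of $\Gamma_j$ has constant class. This is impossible in positive genus, and the claim follows.

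Normalization commutes with smooth base change, so the action of the relative Picard stack lifts to $\Nn$. The map $\Xi\to\Delta$ is equivariant under $\Pic^0(C)$, which acts transitively on $\Delta$. So its fibre over $0$ has dimension less than $\gamma-d_\sigma$. Varying $b$, the non-regular locus of $\tU$ has dimension less than $\gamma$.

Now $\tU$ is locally cut out by $d$ equations in the Gorenstein stack $\Nn$ of dimension $d+\gamma$. By the above, these equations form a regular sequence and the components are as stated. The normal bundle comes from $T$, so Corollary \ref{gorenstein} gives $\omega_{\tU}$.

\emph{Reducedness.} As $\tU$ is Cohen--Macaulay, it suffices to find a smooth point of $\tU$ in the regular locus over each $b\in T$. Let $I\subset\Oo_S$ be the ideal of $C_{\mathrm{red}}$, and $e\in H^1(S,I)$. Exponentiating the restriction of $e$ to nearby spectral curves gives a local holomorphic section $\varsigma$ of the regular locus of $\Nn$ over $T$, with $\varsigma(b)\in\tU$. The normal bundle of $C_i$ is $\omega_{C_i}$, and $T_bT=\bigoplus H^0(\omega_{C_i})$. Differentiating a cocycle for $e$ in the normal direction shows that the derivative of $\rho\circ\varsigma$, normal to the zero section, is the direct sum of the cup products
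\[
e_i:H^0(\omega_{C_i})\longrightarrow H^1(\Oo_{C_i}),
\]
where $e_i$ is the image of $e$ in $H^1(I_{C_i}/I_{C_i}^2)=H^1(\omega_{C_i}^{-1})$.

The map $e\mapsto e_i$ is surjective. Indeed, $I\to I_{C_i}/I_{C_i}^2$ has cokernel of finite support, and coherent sheaves on $S$ have no $H^2$. A general element of $H^1(\omega_{C_i}^{-1})=H^0(\omega_{C_i}^2)^*$ defines a non-degenerate bilinear form on $H^0(\omega_{C_i})$, since the sum of the evaluations at $g(C_i)$ general points does. So for general $e$ all the $e_i$ are isomorphisms. Then $\rho$ is transverse to the zero section at $\varsigma(b)$, which is a smooth point of $\tU$.

The last assertion follows from Lemma \ref{flags} and the density of the regular locus in $\tU$.
\end{proof}

\subsection{The case of the Borel subgroup}\label{borel}

Let $\bar r=(1,\dots,1)$. Then $T=\Hr=H^0(K)^n$, $d=ng$, and $C_i$ is the graph $X_i$ of a one-form $\alpha_i$. The map $u=\tau\circ\nu:\tU\to\Mm^\gr$ is finite and $\sym_n$-invariant. The image of the component indexed by $\sigma$ depends only on the partition $\lambda$ of $n$ given by the sizes of the blocks. We call it $\Lambda_\lambda$. The $\Lambda_\lambda$ have distinct images in $\HH_n$. By Theorem \ref{uni} they are the components of the closure of $\Uni(\Ll)\cap\Mm^\gr$.

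A saturated subsheaf of a line bundle $G$ on $C$ has the form $G|_{C'}\otimes K^{k-n}$, for a subcurve $C'$ of some degree $k$. If $G\in\Uni(\Ll)$, the corresponding subbundle of $E$ has degree
\begin{equation}\label{degree}
-k(n-k)(g-1).
\end{equation}
So the regular points of $\Uni(\Ll)$ are stable. Note that \eqref{degree} is also the degree of the $k$-th step of any flag with quotients $\hat\Ll\otimes K^{i-n}$.

\begin{proposition}\label{notclosed}
Let $n\geq2$ and $(n,g)\neq(2,2)$. Over every nodal curve $C=\sum X_i$, the component $\Lambda_{(1,\dots,1)}$ contains a stable point outside $\Uni(\Ll)$.
\end{proposition}

\begin{proof}
Choose two points $p\neq q$ among the $2g-2$ points of $X_1\cap X_2$. For $t\in\CC$, let $G_t\subset\bigoplus\Oo_{X_i}$ consist of the local sections $(f_i)$ which satisfy
\[
f_1(p)=tf_2(p),\qquad f_2(q)=tf_1(q),
\]
and agree at all other nodes. This is a flat family. For $t\neq0$, $G_t$ is a line bundle trivial on every $X_i$. Hence $G_0\in\Lambda_{(1,\dots,1)}$.

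The saturated subsheaves of $G_t$ are $G_t\cap\bigoplus_{i\in P}\Oo_{X_i}$, for $P\subset\{1,\dots,n\}$. For $t\neq0$ the corresponding subbundle has degree \eqref{degree}, with $k=|P|$. For $t=0$ the degree is the same, unless $P$ contains exactly one of $1$ and $2$. In that case the condition at one of $p,q$ becomes empty, and the degree increases by one. Since $(n-1)(g-1)>1$, the point $G_0$ is stable. Every invariant full flag has a step whose set $P$ contains exactly one of $1$ and $2$. That step has the wrong degree, so $G_0\notin\Uni(\Ll)$.
\end{proof}

\begin{remark}
Thus $\Uni(\Ll)$ is not closed in $\M_n$, contrary to \cite[Proposition 5.1]{FP}. In the valuative argument given there, a Borel reduction need only extend over a dense open subset of the special fibre $X$. The main theorem of \cite{FP} is not affected.
\end{remark}

\section{Duality}\label{duality}

We can now compute the transforms, starting with the Levi brane.

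\begin{theorem}\label{transform}
For every $\bar r$ one has $\Psi(\Lll)|_T\cong\nu_*(\Theta|_{\tU})[-d]$.
\end{theorem}

\begin{proof}
Let $p:\Yy|_T\times_T\Nn\to\Nn$ be the projection. By Theorem \ref{kernel} and \eqref{split},
\[
\Psi(\Oo)|_T\cong\nu_*\Big(\Theta\otimes Rp_*\bigotimes_i\langle\xi_i,G_i\rangle^{-1}\Big).
\]
The stack $\Yy|_T$ is a $\mathbb G_m^s$-gerbe over $\prod_i\Jac(\Cc_i/T)$, and the $i$-th factor $\mathbb G_m$ acts on the last tensor product with weight $-\deg G_i$. So $Rp_*$ vanishes unless all these degrees are zero. When they are, the tensor product is the pull-back under $1\times\rho$ of the normalized Poincar\'e bundle of the abelian scheme. The direct image of that bundle is a line bundle on the zero section, placed in degree $d$ \cite{Muk}, and this line bundle is trivial. By base change, $Rp_*$ gives $L\rho^*\Oo_0[-d]$, where $\Oo_0$ is the structure sheaf of the zero section. Finally $L\rho^*\Oo_0=\Oo_{\tU}$, because $\tU$ is regularly embedded with codimension $d$.
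\end{proof}

Together with Theorem \ref{uni}, this proves Theorem \ref{B}(2).

\begin{corollary}
For every $b\in T$, the support of the transform of $\Lll|_{\Yy_b}$ is the fibre over $b$ of the closure of $\Uni_{\bar r}(\Ll)$. On line bundles it coincides with the fibre of $\Uni_{\bar r}(\Ll)$.
\end{corollary}

\begin{proof}
By base change this transform is the derived restriction of $\Psi(\Lll)$ to $\Ww_b$. Apply Theorems \ref{transform} and \ref{uni} and Lemma \ref{flags}.
\end{proof}

For the Cartan subgroup and a nodal curve, the second sentence is the main theorem of \cite{FP}. We now return to the Cartan brane over its whole base. Let $K_{\mu\lambda}$ denote the Kostka numbers and $\mu^t$ the transposed partition.

\begin{theorem}\label{kostka}
One has $\Phi(\CCar_\mu(\Ll))\cong(u_*\Theta\otimes V_\mu)^{\sym_n}[-ng]$. The sheaf on the right is Cohen--Macaulay, and its cycle is
\[
\sum_\lambda K_{\mu\lambda}[\Lambda_\lambda]\quad\text{if $g$ is even},\qquad\qquad\sum_\lambda K_{\mu^t\lambda}[\Lambda_\lambda]\quad\text{if $g$ is odd}.
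\]
\end{theorem}

\begin{proof}
Theorem \ref{transform} gives $\Phi(\Lll)=u_*\Theta[-ng]$, which defines the action of $\sym_n$ on $u_*\Theta$. The formula is then \eqref{invariants}. The sheaf is a direct summand of the Cohen--Macaulay sheaf $u_*\Theta\otimes V_\mu$.

Let $G$ be a general point of $\Lambda_\lambda$. Its preimages in $\tU$ are the pairs $(b,G)$, where $b=(\alpha_1,\dots,\alpha_n)$ is an ordering of the eigenvalues. They form one orbit, with stabilizer the Young subgroup $\sym_\lambda$. As $\tU$ is reduced, it is \'etale over $\Lambda_\lambda$ at these points. So near $G$ the sheaf $u_*\Theta$ is a vector bundle on $\Lambda_\lambda$, with fibre $\mathrm{Ind}_{\sym_\lambda}^{\sym_n}\Theta_{(b,G)}$.

Top cohomology commutes with base change, so $\Theta_{(b,G)}=H^{ng}(\Yy_b,\Pp(-,G))$. The line bundle $\Pp(-,G)$ is trivial on $\Yy_b$ by \eqref{split}. Its linearization is therefore given by a character of $\sym_\lambda$, which we compute at the fixed point $F=\bigoplus(\Oo_X,\alpha_i)$. There $\sym_\lambda$ acts through $\mathrm{Aut}(F)=\prod_j\mathrm{GL}(\lambda_j,\CC)$. This group acts on the line $\Pp(F,G)$ by a character which is trivial on the diagonal torus, hence trivial. It follows that
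\[
\Theta_{(b,G)}\cong H^{ng}(\Jac(X)^n,\Oo)=H^g(\Jac(X),\Oo)^{\otimes n}\cong\sgn^g
\]
as representations of $\sym_\lambda$, by the Koszul sign rule. By Frobenius reciprocity, the multiplicity along $\Lambda_\lambda$ is $\dim(V_\mu\otimes\sgn^g)^{\sym_\lambda}$. We conclude by Young's rule $\dim V_\mu^{\sym_\lambda}=K_{\mu\lambda}$ and the identity $V_\mu\otimes\sgn=V_{\mu^t}$.
\end{proof}

One has $K_{(n)\lambda}=1$ for all $\lambda$, whereas $K_{(1,\dots,1)\lambda}$ is $1$ for $\lambda=(1,\dots,1)$ and $0$ otherwise. With Section \ref{borel}, this proves Theorem \ref{A}, apart from the fact that the $\Lambda_\lambda$ are Lagrangian. That follows from Theorem \ref{cm} below.

\section{Parabolic subgroups and arbitrary spectral curves}\label{whole}

We now allow the $C_i$ to be singular, reducible or non-reduced. We constrain the support by the translation argument of Arinkin \cite{Ar1,Ar2}, deduce isotropy by Mumford's trace argument \cite{Mum}, and finish with a depth estimate as in \cite{Ar2}.

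Direct image to a good moduli space is exact and preserves coherence \cite{Al}. The moduli space of $\Yy$ is projective over $\Hr$ with fibres of dimension $d$. So $\Psi(\Oo)$ has coherent cohomology, in degrees $0,\dots,d$.

Let $k\supset\CC$ be an algebraically closed field and $(b,G)$ a $k$-point of the support of $\Psi(\Oo)$. Write $G=I_Z\otimes A$, where $A=\Oo_X(D)$ for an effective divisor $D$ defined over $\CC$. Consider the cycle of degree zero
\[
z=\sum z_p\,p=[Z]-[C\cap\pi^{-1}D].
\]

\begin{lemma}\label{torsion}
A positive multiple of $z$ is the direct image of a principal divisor on the normalization $\widetilde C$ of $C_{\mathrm{red}}$.
\end{lemma}

\begin{proof}
Let $J=\Pic^0(C)$, with a universal line bundle $M$. Tensoring with $M$ preserves semistability and defines an automorphism of $J\times\Yy_b$ over $J$. The derived fibre of $\Psi(\Oo)$ at $(b,G)$ is the cohomology of the derived restriction of $\iota^*\oP$ to $\Yy_b$. It has a non-zero, finite-dimensional cohomology group $V$. Let $\chi$ be the line bundle $\oP(M,G)$ on $J$. Pushing \eqref{P1} forward to $J$ gives $V\otimes\Oo_J\cong V\otimes\chi$. Taking determinants, $\chi^m$ is trivial for $m=\dim V$.

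Filtering $\Oo_Z$ by residue fields in Proposition \ref{arinkin} gives $\chi\cong\bigotimes_pM_p^{z_p}$. As $C$ is connected, $z$ lifts to a divisor $\tilde z$ on $\widetilde C$ of degree zero on every component. For such a divisor $w$, let $P_w$ be the line bundle on $\Pic^0(\widetilde C)$ corresponding to $w$ under autoduality. Then $\chi=q^*P_{\tilde z}$, where $q:J\to\Pic^0(\widetilde C)$ is pull-back.

The kernel of $q$ is an extension, by a unipotent group, of the torus of gluing data at the points with several branches \cite[Section 9.2]{BLR}. Its characters are the divisors $w$ on $\widetilde C$ of multidegree zero with zero direct image in $C$. The line bundle which the torsor $q$ associates with such a character is $P_w$. For a torsor under a connected affine group over a smooth variety, the line bundles associated with characters form the kernel of pull-back \cite{FI}. Hence $m\tilde z$ is linearly equivalent to such a $w$.
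\end{proof}

The first half of the next proof is the usual separation of variables for spectral curves; compare \cite{Hu}.

\begin{lemma}\label{liouville}
The pull-back of the Liouville form to the point $G$, an element of $\Omega_{k/\CC}$, is zero.
\end{lemma}

\begin{proof}
At a Higgs bundle $(E,\varphi)$ over $k$, this element sends a derivation $\partial$ of $k$ to the Serre pairing of $\varphi$ with the obstruction to lifting $\partial$ to $E$. Up to sign, the pairing is $\sum_x\mathrm{Res}_x\,\mathrm{tr}(\varphi(\nabla_x-\nabla))$, where $\nabla$ is a rational lift and $\nabla_x$ a lift regular at $x$.

Let $E'\subset E$ be an invariant subsheaf of colength one, whose quotient is supported at $p\in S$. Take a local coordinate $t$ on $X$ defined over $\CC$, and write $p$ as the covector $y\,dt$ at $t=t_0$. Choose bases $e_1,\dots,e_n$ of $E$ and $(t-t_0)e_1,e_2,\dots,e_n$ of $E'$. The lifts killing these bases differ by $\partial t_0/(t-t_0)$ times the projector onto $e_1$. So the pairings for $E$ and $E'$ differ by $y\,\partial t_0$. This is the value on $\partial$ of $p^*\vartheta$, where $\vartheta$ is the Liouville form of $S$.

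The sheaf $G$ is obtained from $A|_C$ by $N$ such modifications. The bundle $\pi_*(A|_C)$ is defined over $\CC$, so its pairing vanishes. Also $p^*\vartheta=0$ for $p\in\pi^{-1}D$. The element to be computed is therefore $\pm\sum z_p\,p^*\vartheta$.

Let $f$ be a non-constant rational function on a component of $\widetilde C$. The trace of $\vartheta$ under $f$ lies in $H^0(\PP^1_k,\Omega_{\PP^1_k/\CC})=\Omega_{k/\CC}$, so it has the same pull-back at $0$ and at $\infty$. Thus $\sum_p\mathrm{ord}_p(f)\,p^*\vartheta=0$. Now apply Lemma \ref{torsion}.
\end{proof}

\begin{theorem}\label{cm}
For every $\bar r$, the complex $\Psi(\Lll)[d]$ is a Cohen--Macaulay sheaf on $\Ww$, and the image of its support in $\Mm^\gr$ is a conic Lagrangian.
\end{theorem}

\begin{proof}
Apply Lemma \ref{liouville} to the geometric generic points of the image of the support in each $T^*B$. The Liouville form vanishes on this image, which therefore has dimension at most $\gamma$ as a stack. Since $\tau$ is finite, the support has codimension at least $d$ in $\Ww$.

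Let $(\Oo_w,\mathfrak m)$ be a local ring of a smooth chart of $\Ww$, of dimension $c$. The projection $p_2$ is flat and $\iota^*\oP$ is MCM. So a system of parameters of $\Oo_w$ is a regular sequence on $\iota^*\oP$. Local cohomology commutes with $Rp_{2*}$, whence
\begin{equation}\label{depth}
H^i_{\mathfrak m}(\Psi(\Oo)_w)=0\qquad\text{for }i<c.
\end{equation}
Let $\mathcal H^i$ be the lowest non-zero cohomology sheaf of $\Psi(\Oo)$, and $w$ a generic point of its support. Then $H^i_{\mathfrak m}(\Psi(\Oo)_w)\neq0$, so $i\geq c\geq d$. Hence $\Psi(\Oo)=\mathcal H^d[-d]$. At any point of its support, \eqref{depth} shows that $\mathcal H^d$ has depth at least $c-d$, while its dimension is at most $c-d$. So it is Cohen--Macaulay of pure codimension $d$.
\end{proof}

This proves Theorem \ref{B}(1) and completes the proof of Theorem \ref{A}.

\section{Beyond the generically regular locus}\label{beyond}

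We prove Theorem \ref{C}. Take $\bar r=(1,\dots,1)$ and $J=\Jac(X)$. Let $\Pp'$ be the pull-back of $\iota^*\oP$ to $J\times\Ww$ obtained by letting $\xi_2=\xi$ vary in $J$ and taking the other $\xi_i$ trivial. By Theorem \ref{kernel} and \eqref{split},
\[
\Pp'=(1\times\nu)_*\big(\Theta\otimes\langle\xi,G_2\rangle^{-1}\big).
\]
An extension of $\oP$ as in Theorem \ref{C} would pull back to an MCM extension of $\Pp'$. So it suffices to prove the next two propositions.

\begin{proposition}\label{ranktwo}
Let $n=2$, and let $\Mm'\subset\Mm$ be an open substack strictly containing $\Mm^\gr$. Then $\Pp'$ has no MCM extension to $J\times(T\times_{\HH_2}\Mm')$.
\end{proposition}

\begin{proof}
Suppose that it has one. We construct a vector bundle on $J$ whose fibre dimension jumps.

\emph{Step 1.} The complement of $\Mm^\gr$ is the irreducible locus of scalar Higgs fields. So $\Mm'$ contains $(E,\beta\cdot\mathrm{id})$ for a general pair $(E,\beta)$, which we fix. By \cite{La}, $E$ is very stable, meaning that it has no non-zero nilpotent Higgs field. Over the open stack $\mathcal B$ of very stable bundles, the map $\Mm\to\HH_2\times\mathcal B$ is finite, by homogeneity.

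All Higgs fields on $E$ with eigenvalues $(\beta+\alpha,\beta)$, for $\alpha\in H^0(K)$, lie in $\Mm'$. Near this slice of $J\times T\times\mathcal B$, the direct image of the extension is an MCM sheaf on a smooth stack, hence locally free. Let $\mathcal V$ be its restriction to the slice $J\times H^0(K)$. The sheaf
\[
R^{g-1}\mathrm{pr}_{J*}(\mathcal V|_{\alpha\neq0})=\mathrm{pr}_{J*}\,\mathcal H^g_{\{\alpha=0\}}(\mathcal V)
\]
is flat over $J$.

Let $\Nn_E$ be the part of $\Nn$ over the slice with $\alpha\neq0$. It is finite over $H^0(K)\setminus0$ and of pure dimension $g$. As $(E,\beta)$ is general, it is normal and its regular locus is dense. Scaling $\varphi-\beta$ defines a free action of $\mathbb G_m$ on $\Nn_E$. The quotient $Y$ is normal and projective, of pure dimension $g-1$.

\emph{Step 2.} Let $Q$ be the projective scheme of pairs $(R,[v])$, where $R\in\Pic^{g-1}(X)$ and $0\neq v\in\Hom(E,R)$. Note that $\chi(E^\vee\otimes R)=0$. Represent $R\Gamma(E^\vee\otimes R)$ by a map $V^0\to V^1$ of vector bundles of equal rank on $\Pic^{g-1}(X)$. Then $Q$ is the zero scheme of a section of $V^1(1)$ on $\PP(V^0)$. It is non-empty, because $\Dd(E^\vee\otimes R)^{-1}$ is ample and so not trivial. The obstruction space at $(R,[v])$ is dual to the space of maps $w:R\to E\otimes K$ with $vw=0$. For such a map $wv$ is nilpotent, so $w=0$. Hence $Q$ is smooth of dimension $g-1$, and $\omega_Q=\Dd(E^\vee\otimes R)^{-1}$ by adjunction. Fix a component $Q_0$.

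Consider all triples $(R,[v],[w])$ with $0\neq w:R\to E\otimes K$. The form $vw$ determines the Higgs field $wv$ up to finitely many choices, and $wv$ has finitely many such factorizations. So the triples depend on at most $g-1$ parameters. By Serre duality $\dim\Hom(R,E\otimes K)=\dim\Hom(E,R)$. It follows that this dimension is $1$ at a general point of $Q_0$. In particular $Q_0\to\Pic^{g-1}(X)$ is not constant.

The Higgs fields $\varphi=(\beta+vw)\,\mathrm{id}-wv$ have eigenvalues $(\beta+vw,\beta)$. Over the general points of $Q_0$ they form an irreducible family of dimension $g$. So their general member is regular, and they fill a dense subset of a component $\Nn_0$ of $\Nn_E$. If $\varphi$ is regular, then $wv$ vanishes nowhere, so $v$ is surjective. As $v(\varphi-\beta)=0$, we get $R=G_2\otimes\kappa$. The natural map $E\to G_2\otimes\kappa$ is non-zero at every point of $\Nn_0$, by the proof of Lemma \ref{divisors}. It therefore defines a birational morphism
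\[
f:Y_0=\Nn_0/\mathbb G_m\longrightarrow Q_0.
\]

\emph{Step 3.} On $X\times\Nn$ one has $G_1\otimes G_2=\det(\pi_*G)\otimes K$, since both sides agree with the norm of $G$ on a big open set. On $X\times\Nn_0$ this is the constant line bundle $\delta=\det E\otimes\kappa^{-2}\otimes K$. Also $\Dd(G)$ is trivial on $\Nn_0$. Serre duality, applied to the factor $\Dd(\eta_1\otimes G_1)$, gives
\[
\Theta|_{\Nn_0}\cong\Dd\big((K^{3/2}\otimes\delta^{-1}\oplus K^{-1/2})\otimes G_2\big)^{-1}.
\]
The rank two bundle here has the same determinant as $E^\vee\otimes\kappa$, hence the same class in $K_0(X)$. So $\Theta|_{\Nn_0}$ is the pull-back of $\omega_Q$.

Put $P=\langle\xi,R\otimes\kappa^{-1}\rangle^{-1}$ on $J\times Q_0$. Taking the component $\Nn_0$ and the $\mathbb G_m$-invariant part, we see that $R^{g-1}\mathrm{pr}_{J*}f^*(\omega_Q\otimes P)$ is a direct summand of the flat sheaf of Step 1. It is coherent, so it is locally free. Its fibre at $\xi$ is the top cohomology group $H^{g-1}(Y_0,f^*(\omega_Q\otimes P_\xi))$. Since $Y_0$ is normal and $Q_0$ is smooth, $f_*\omega_{Y_0}=\omega_{Q_0}$. So this fibre is dual to $H^0(Q_0,P_\xi^{-1})$.

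That space is non-zero for trivial $\xi$. For general $\xi$ the bundle $P_\xi$ is algebraically trivial but not trivial, because $Q_0\to\Pic^{g-1}(X)$ is not constant. Then the space is zero, a contradiction.
\end{proof}

\begin{proposition}
For $n\geq3$, the sheaf $\Pp'$ has no MCM extension to $J\times(T\times_{\HH_n}\Mm)$.
\end{proposition}

\begin{proof}
Write $\overline\Ww_n=T\times_{\HH_n}\Mm$. The open set $\Ww$ is big in it, so an MCM extension is the direct image of $\Pp'$. Any direct summand of $\Pp'$, defined \'etale locally, would then have MCM direct image as well.

Let $T'\subset T$ be the open set where the only coincidence allowed is $\alpha_1=\alpha_2$. Let $\mathcal X$ be the stack of $b\in T'$ together with an extension $0\to G''\to G\to G'\to0$ of sheaves on $S$. Here $G\in\Mm$, the sheaf $G'$ is a point of $\overline\Ww_2$ over $(\alpha_1,\alpha_2)$, and $G''$ is a line bundle on $X_3+\dots+X_n$. The supports of $G'$ and $G''$ have no common component, so $\Hom(G',G'')$ and $\mathrm{Ext}^2(G',G'')$ vanish. Thus $\mathcal X\to\overline\Ww_2$ is smooth and surjective, and Riemann--Roch gives $\dim\mathcal X=ng+\gamma$.

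The map $\mathcal X\to\overline\Ww_n$ is representable and injective, and it is an isomorphism over the regular locus above $T'$. By Zariski's main theorem, \'etale locally on a chart of $\overline\Ww_n$, each point of $\mathcal X$ has a neighbourhood which is finite and birational onto a union of irreducible components. Over $\Ww$, the normalization of this neighbourhood is a union of connected components of $\Nn$. It therefore contributes a direct summand to $\Pp'$.

On these components $G_1$ and $G_2$ are pulled back from the normalization in rank two. The bundles $G_1\otimes G_2$ and $G_i=G''|_{X_i}\otimes K^2$, for $i\geq3$, are already defined over $\mathcal X$. Replacing $\eta_1=\eta_2$ by their rank two values changes $\Theta$ by the pairing of $G_1\otimes G_2$ with a fixed line bundle. So our summand, viewed on $J\times\mathcal X$, is the pull-back of the rank two sheaf $\Pp'$ up to a line bundle. Direct image commutes with smooth base change, so the rank two sheaf would have an MCM extension to $J\times\overline\Ww_2$. This contradicts Proposition \ref{ranktwo}.
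\end{proof}

\end{document}
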